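\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\domega}{\,\mathrm{d}\omega}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Summation operators via a single maximal operator]{Two-weight inequalities for positive dyadic operators via a single maximal operator}
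\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix locally finite Borel measures $\sigma,\omega$ on $\br^d$ and an exponent $p\in(1,\infty)$, and consider the dyadic summation and maximal operators
$$
T_\lambda(f\sigma)=\sum_Q\lambda_Q\angles{f}^\sigma_Q1_Q,\qquad M_\mu(f\sigma)=\sup_Q\mu_Q\angles{f}^\sigma_Q1_Q .
$$
H\"anninen and Verbitsky showed that, for $1<q<p$, the $L^p(\sigma)\to L^q(\omega)$ boundedness of $T_\lambda$ is equivalent to a pair of maximal inequalities, and proposed extending this connection to $0<q<1$. We prove the following:
\begin{itemize}
\item One explicit family $\mu$, independent of $q$, makes the norms of $T_\lambda$ and $M_\mu$ comparable for every $q\in(0,\infty]$. In fact, the two operators satisfy the same modular inequalities for every nondecreasing left-continuous function of the output, with constants depending only on $p$. This covers Orlicz targets. The equivalence extends to Lorentz targets and to $\ell^r$-valued operators.
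\item The norm of a maximal operator between two Orlicz spaces is given by one integral condition, with no relation assumed between the spaces. Consequently, we characterize $T_\lambda:L^p(\sigma)\to L^\Phi(\omega)$ without any $A_\infty$ or $\Delta_2$ assumption.
\item The family $\mu$ cannot be chosen independently of $p$, and no choice gives an equivalence that is uniform over all rearrangement-invariant targets.
\end{itemize}
\end{abstract}
\maketitle
\tableofcontents

\section*{Notation}
\noindent\begin{tabular}{c p{0.77\textwidth}}
$\cq$ & The dyadic cubes $Q\subseteq\br^d$ with $\sigma(Q)>0$ and $\omega(Q)>0$.\\
$\hat Q$ & The dyadic parent of $Q$.\\
$\angles{f}^\sigma_Q$ & The mean $\sigma(Q)^{-1}\int_Q|f|\dsigma$.\\
$T_\lambda(f\sigma)$ & The sum $\sum_Q\lambda_Q\angles{f}^\sigma_Q1_Q$.\\
$M_\lambda(f\sigma)$ & The supremum $\sup_Q\lambda_Q\angles{f}^\sigma_Q1_Q$; it is written $M^\sigma f$ if $\lambda\equiv1$.\\
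$T_{\lambda,r}(f\sigma)$ & The $\ell^r$ sum $\big(\sum_Q(\lambda_Q\angles{f}^\sigma_Q)^r1_Q\big)^{1/r}$, for $0<r<\infty$.\\
$\rho_Q$, $\rho^{\sup}_Q$ & The functions $\sum_{R\subseteq Q}\lambda_R1_R$ and $\sup_{R\subseteq Q}\lambda_R1_R$.\\
$\Lambda_Q$ & The mean $\omega(Q)^{-1}\int\rho_Q\domega$.\\
$\ell(Q,F)$ & The sum $\sum_{Q\subseteq P\subsetneq F}\lambda_P$, for $Q\subseteq F$.\\
$\med_Q h$ & The median $\inf\{t\geq0:\omega(Q\cap\{h>t\})\leq\frac12\omega(Q)\}\in[0,\infty]$.\\
$\norm{a}$ & The quantity $\norm{\sup_Qa_Q1_Q}_{L^p(\sigma)}$, for a family $a=\{a_Q\}$.\\
$\norm{h}_{L^\Phi(\omega)}$ & The Luxemburg functional $\inf\{c>0:\int\Phi(|h|/c)\domega\leq1\}$.\\
$h^*$ & The decreasing rearrangement of $h$ with respect to $\omega$.
\end{tabular}
\smallskip

A \emph{cube} always means a member of $\cq$, since the other dyadic cubes do not affect our inequalities. A \emph{family} consists of non-negative reals indexed by $\cq$, except that the coefficients of a maximal operator may equal $\infty$. We set $0\cdot\infty=0$ and $p'=p/(p-1)$. An empty supremum is $0$, an empty infimum is $\infty$, and an unbounded operator has norm $\infty$. Implied constants depend only on $p$ unless indicated otherwise.

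\section{Introduction}

Given locally finite Borel measures $\sigma,\omega$ on $\br^d$ and a family $\lambda$, we consider the inequality
\begin{equation}\label{eq:main}
\norm{T_\lambda(f\sigma)}_{L^q(\omega)}\leq C\norm{f}_{L^p(\sigma)}\quad\text{for all }f\in L^p(\sigma),
\end{equation}
where $1<p<\infty$ and $0<q\leq\infty$.

For $p\leq q<\infty$, it is characterized by testing conditions \cite{NTV,LSU}. For $1<q<p$, it is characterized by two Wolff potentials \cite{COV,Tanaka} and by sequential testing \cite{HHL}. For $q<1$, one Wolff potential suffices under an oscillation restriction on $\lambda$ \cite{COV}; sharp constants for the related Hardy operator on trees were found recently in \cite{Kanjilal}. For general $\lambda$ and $q<1$, there is a characterization through factorizations of the coefficients \cite{HV1}.

Our starting point is the work of H\"anninen and Verbitsky \cite{HV2}. They proved that, for $1<q<p$, inequality \eqref{eq:main} is equivalent to a direct and a dual inequality for maximal operators. Their proof rests on the duality of $L^q(\omega)$, and they left open whether the connection extends to $0<q<1$.

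We show that it does, once the coefficients are suitably modified, and that a dual inequality is then unnecessary. One maximal operator, acting between the same spaces as $T_\lambda$, serves for all $q$ at once, and even for all modular inequalities (Theorem \ref{thm:main}). The same holds for each operator $T_{\lambda,r}$ (Proposition \ref{prop:extensions}).

This reduces the two-weight problem to maximal operators, which we treat between Orlicz spaces (Theorem \ref{thm:orlicz}). The two theorems together give a criterion for summation operators with Orlicz targets, without the $A_\infty$ assumption of \cite[Proposition 2.2]{HV2}. Finally, we show that two natural strengthenings of Theorem \ref{thm:main} are false (Proposition \ref{prop:limits}).

Several of our tools have precedents. Local embedding constants were used as coefficients of potentials by Cao and Verbitsky \cite{CV}. Combining local test functions over a sparse collection is the idea behind sequential testing \cite{HHL}. Our local weak-type bound is an explicit estimate of Nikishin type \cite{Nikishin}, in the spirit of the potential estimates of \cite{COV}. Stopping at quantiles comes from Lerner's formula \cite{Lerner}, adapted to general measures in \cite{Hanninen}. Apart from the dyadic maximal inequality and standard facts about function spaces, everything we use is proved below.

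\section{Statements of results}

\subsection{Summation operators via a single maximal operator}
The closest earlier comparisons of summation and maximal operators are these:
\begin{itemize}
\item A Riesz potential and the corresponding fractional maximal function have comparable $L^q(\omega)$ norms if $\omega$ is an $A_\infty$ weight (Muckenhoupt and Wheeden \cite{MW}).
\item For $p<q$ and arbitrary weights, a Riesz potential is bounded exactly when the fractional maximal operator satisfies the direct and the dual inequality (Cruz-Uribe and Moen \cite{CM}).
\item For $1<q<p$ and arbitrary $\lambda,\sigma,\omega$, by \cite[Proposition 2.3]{HV2},
\begin{equation}\label{eq:HV}
\begin{split}
\norm{T_\lambda}_{L^p(\sigma)\to L^q(\omega)}\eqsim_{p,q}{}&\norm{M_{\Lambda}(\,\cdot\,\sigma)}_{L^p(\sigma)\to L^q(\omega)}\\
&+\norm{M_{\{\Lambda_Q\omega(Q)/\sigma(Q)\}}(\,\cdot\,\omega)}_{L^{q'}(\omega)\to L^{p'}(\sigma)}.
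\end{split}
\end{equation}
\end{itemize}
The coefficients $\Lambda_Q$ cannot be kept when $q<1$. Take $\sigma=\delta_0$, let $\omega$ be Lebesgue measure on $\br$, and let the nonzero coefficients be $\lambda_{[0,2^{-k})}=2^k$, $k\geq0$. Then \eqref{eq:main} holds for all $q<1$, but $\Lambda_{[0,1)}=\infty$.

We define new coefficients in three steps. First, we introduce the truncated means and the local potentials
\begin{align}
\tau_P(x)&:=\frac1{\sigma(P)}\int_{\{y:\,\rho_P(y)\leq\rho_P(x)\}}\rho_P(y)\domega(y),\notag\\
V_Q(x)&:=\Big(\sum_{R\subseteq Q}\lambda_R1_R(x)\max_{R\subseteq P\subseteq Q}\tau_P(x)^{p'-1}\Big)^{p-1}.\label{eq:V}
\end{align}
Second, we measure the contributions of the cubes above and below $Q$ by
\begin{equation}\label{eq:AB}
A_Q:=\sigma(Q)^{\frac1p}\Big\lVert\sum_{P\supseteq Q}\frac{\lambda_P}{\sigma(P)}1_P\Big\rVert_{L^{p'}(\sigma)},\qquad
B_Q:=\Big(\frac{\sigma(Q)}{\omega(Q)}\med_QV_Q\Big)^{\frac1p}.
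\end{equation}
Third, we put $\Gamma_Q:=\max\{A_Q,B_Q\}$ and
\begin{equation}\label{eq:mu}
\mu_Q:=\inf_{F\supseteq Q}\big(\Gamma_F+\ell(Q,F)\big).
\end{equation}
Separating the term $F=Q$ gives
\begin{equation}\label{eq:recursion}
\mu_Q=\min\{\Gamma_Q,\ \lambda_Q+\mu_{\hat Q}\}.
\end{equation}
Thus $\mu$ accumulates $\lambda$ down the dyadic tree, but never exceeds $\Gamma$. Roughly speaking, $\Gamma_Q$ is the highest level that $T_\lambda(f\sigma)$ can reach on a large part of $Q$ when $\norm{f}^p_{L^p(\sigma)}\leq\sigma(Q)$; see Corollary \ref{cor:Gamma}.

A \emph{gauge} is a nondecreasing left-continuous function $\Phi:[0,\infty]\to[0,\infty]$ with $\Phi(0)=0$. It has \emph{lower type} $\gamma>0$ if $t^{-\gamma}\Phi(t)$ is nondecreasing on $(0,\infty)$. For example, every Young function has lower type $1$. For an operator $S$ and $c>0$, write
$$
\cn_\Phi(S;c):=\sup\Big\{\int\Phi\big(S(f\sigma)\big)\domega:\ \norm{f}_{L^p(\sigma)}\leq c\Big\}.
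$$

\begin{theorem}[Equivalence with a single maximal operator]\label{thm:main}
For each $p\in(1,\infty)$ there is a constant $C=C(p)$ with the following property. Let $\sigma,\omega,\lambda$ be arbitrary and define $\mu$ by \eqref{eq:mu}. Then, for every gauge $\Phi$ and every $c>0$,
\begin{equation}\label{eq:modular}
\cn_\Phi(T_\lambda;c)\leq C\,\cn_\Phi(M_\mu;Cc)\quad\text{and}\quad\cn_\Phi(M_\mu;c)\leq 2\,\cn_\Phi(T_\lambda;Cc).
\end{equation}
In particular, for every $q\in(0,\infty]$,
$$
C^{-1-\frac1q}\norm{M_\mu}_{L^p(\sigma)\to L^q(\omega)}\leq\norm{T_\lambda}_{L^p(\sigma)\to L^q(\omega)}\leq C^{1+\frac1q}\norm{M_\mu}_{L^p(\sigma)\to L^q(\omega)}.
$$
The same holds for the target $L^\Phi(\omega)$ whenever $\Phi$ has lower type $\gamma$, with $1/\gamma$ in place of $1/q$.
\end{theorem}

\begin{remark}
For one fixed target, a maximal operator with the right norm can be obtained by rescaling. The point of the theorem is that $\mu$ is explicit and does not depend on the target. The cost is that $\mu_Q$ is more complicated than $\Lambda_Q$.

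For the dyadic Riesz potential, the ingredients of $\mu$ are familiar. Let $\sigma$ be Lebesgue measure and $\lambda_Q=|Q|^{\alpha/d}$ with $0<\alpha p<d$. Then $A_Q\eqsim_{p,\alpha,d}\lambda_Q$, and $V_Q^{p'-1}$ is $\omega$-a.e.\ comparable to the localized Hedberg--Wolff potential \cite{HW}
$$
\sum_{P\subseteq Q}\big(\omega(P)|P|^{\frac{\alpha p}d-1}\big)^{p'-1}1_P .
$$
If $\omega$ is also Lebesgue measure, then $\mu_Q\eqsim_{p,\alpha,d}\lambda_Q$, and we recover the fractional maximal operator.
\end{remark}

\subsection{Other targets and vector-valued operators}
Let $X$ be a rearrangement-invariant quasi-Banach function space on $(0,\infty)$ with the Fatou property, and put $\norm{h}_{X(\omega)}:=\norm{h^*}_X$. We say that $X$ has \emph{finite upper index} if there are $K,\epsilon>0$ such that
\begin{equation}\label{eq:boyd}
\norm{u(\cdot/s)}_X\leq Ks^\epsilon\norm{u}_X\quad\text{for all }u\in X\text{ and }0<s\leq1 .
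\end{equation}
The Lorentz spaces $L^{q,v}$ with $0<q<\infty$ and $0<v\leq\infty$ are examples.

To treat $T_{\lambda,r}$, we also need the coefficients for $0<p\leq1$. In that range, we replace the definitions of $V_Q$ and $A_Q$ by
$$
V_Q(x):=\sup_{P\subseteq Q:\,\rho_P(x)>0}\rho_P(x)^{p-1}\tau_P(x),\qquad
A_Q:=\sup_{P\supseteq Q}\Big(\frac{\sigma(Q)}{\sigma(P)}\Big)^{\frac1p}\sum_{Q\subseteq R\subseteq P}\lambda_R,
$$
with $V_Q(x):=\infty$ if $\rho_Q(x)=\infty$. The formulas for $B_Q,\Gamma_Q,\mu_Q$ are unchanged. We denote the resulting family by $\mu[\lambda,p]$, for any $p\in(0,\infty)$.

\begin{proposition}[Extensions of the equivalence]\label{prop:extensions}
Let $1<p<\infty$ and $0<r<\infty$, and put $\mu:=\mu[\lambda^r,p/r]^{1/r}$.
\begin{enumerate}
\item The conclusions of Theorem \ref{thm:main} hold for $T_{\lambda,r}$ and $M_\mu$, with $C=C(p,r)$.
\item If $X$ has finite upper index, then
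$$
\norm{T_{\lambda,r}}_{L^p(\sigma)\to X(\omega)}\eqsim_{p,r,X}\norm{M_\mu}_{L^p(\sigma)\to X(\omega)}.
$$
\end{enumerate}
\end{proposition}

\subsection{Characterization in Orlicz spaces}
For maximal operators, the relevant earlier results are the following:
\begin{itemize}
\item For $p\leq q$, testing on indicators of cubes suffices (Sawyer \cite{Sawyer}). For Orlicz-space versions under additional assumptions on the pair of functions, see \cite{Lai,Rako,TS}.
\item For $q<p$, there are characterizations that quantify over collections of cubes or of disjoint sets \cite{Verbitsky,HHL}.
\item For $q<p$, a sufficient and a necessary integral condition, differing by an arbitrarily small amount in an integrability parameter, are given in \cite[Proposition 2.1]{HV2}.
\end{itemize}

Let $\Phi$ and $\Psi$ be gauges that are continuous, finite and positive on $(0,\infty)$. Define
\begin{align}
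s_Q(c)&:=\sup\Big\{s\geq0:\ \Psi(s)\sigma(Q)\leq\min\Big\{1,\int\Phi\Big(\frac{s\rho_Q^{\sup}}c\Big)\domega\Big\}\Big\},\label{eq:s}\\
J_{\Psi,\Phi}(\lambda)&:=\inf\Big\{c>0:\ \int\Phi\Big(\frac1c\sup_Q\lambda_Qs_Q(c)1_Q\Big)\domega\leq1\Big\}.\label{eq:J}
\end{align}

\begin{theorem}[Characterization in Orlicz spaces]\label{thm:orlicz}
Suppose that $\Phi$ has lower type $\gamma>0$ and $\Psi$ has lower type $p>1$. Then
$$
\norm{M_\lambda}_{L^\Psi(\sigma)\to L^\Phi(\omega)}\eqsim_{p,\gamma}J_{\Psi,\Phi}(\lambda).
$$
Consequently, with $\mu$ as in \eqref{eq:mu},
$$
\norm{T_\lambda}_{L^p(\sigma)\to L^\Phi(\omega)}\eqsim_{p,\gamma}J_{t^p,\Phi}(\mu).
$$
\end{theorem}

For $\Psi(t)=t^p$ and $\Phi(t)=t^q$ with $q\geq p$, we have $s_Q(c)=0$ whenever $\norm{\rho_Q^{\sup}}_{L^q(\omega)}<c\,\sigma(Q)^{1/p}$. Thus the theorem contains the dyadic form of Sawyer's theorem. For $q<p$, it shows that the sufficient condition of \cite[Proposition 2.1]{HV2} is also necessary:

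\begin{corollary}[No integrability gap]\label{cor:gap}
If $1<p<\infty$ and $0<q<p$, then
\begin{equation}\label{eq:gap}
\norm{M_\lambda}_{L^p(\sigma)\to L^q(\omega)}\eqsim_{p,q}\Big(\int\sup_Q\lambda_Q^q\Big(\frac1{\sigma(Q)}\int(\rho_Q^{\sup})^q\domega\Big)^{\frac q{p-q}}1_Q\domega\Big)^{\frac{p-q}{pq}}.
\end{equation}
\end{corollary}

\subsection{Limits of the equivalence}
The coefficients in \eqref{eq:HV} do not depend on $p$, so one may ask for the same in Theorem \ref{thm:main}. Also, our constants are uniform over all Young functions, so one may ask for uniformity over all rearrangement-invariant norms. Neither is possible, however the coefficients are chosen.

We say that a family $\tilde\mu$ is \emph{$C$-equivalent} to $\lambda$ for a pair of spaces if the norms of $M_{\tilde\mu}$ and $T_\lambda$ between them differ by a factor of at most $C$.

\begin{proposition}[Two obstructions]\label{prop:limits}
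Let $d=2$ and $C\geq1$.
\begin{enumerate}
\item There are $\sigma,\omega,\lambda$ such that no family is $C$-equivalent to $\lambda$ simultaneously for $L^3(\sigma)\to L^3(\omega)$ and for all $L^4(\sigma)\to L^q(\omega)$ with $6\leq q\leq12$.
\item For each $p\in(1,\infty)$, there are $\sigma,\omega,\lambda$ such that no family is $C$-equivalent to $\lambda$ for $L^p(\sigma)\to X(\omega)$ simultaneously for all rearrangement-invariant Banach function spaces $X$.
\end{enumerate}
\end{proposition}

We do not know whether coefficients independent of $p$ exist if only the pairs $q<p$ are considered.

\section{Preliminaries}

In this section and in Subsection \ref{sec:main}, the lemmas hold for every $p\in(0,\infty)$, with $\mu=\mu[\lambda,p]$.

\subsection{Families in place of functions}\label{sec:families}
For a family $a$, write
$$
Ta:=\sum_R\lambda_Ra_R1_R,\qquad T_Qa:=\sum_{R\subseteq Q}\lambda_Ra_R1_R,\qquad M_\mu a:=\sup_R\mu_Ra_R1_R .
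$$
We often use the inequality $\norm{\sup_ia^i}^p\leq\sum_i\norm{a^i}^p$. For $p>1$, we pass between functions and families by the standard substitutions, as in \cite{HV2}:
\begin{itemize}
\item Given $f$, the family $a_Q=\angles{f}^\sigma_Q$ satisfies $\norm{a}\leq p'\norm{f}_{L^p(\sigma)}$, by the dyadic maximal inequality.
\item Given $a$, the function $f=\sup_Qa_Q1_Q$ satisfies $\norm{f}_{L^p(\sigma)}=\norm a$ and $\angles{f}^\sigma_Q\geq a_Q$.
\end{itemize}

\begin{lemma}[Principal cubes]\label{lem:principal}
Let $a$ be finitely supported. There are a collection $\cf\subseteq\supp a$ and numbers $s_F>0$, $F\in\cf$, such that
$$
a_Q\leq\max_{F\in\cf:\,F\supseteq Q}s_F,\qquad s_{F'}\geq2s_F\ \text{ if }F'\subsetneq F,\qquad\sum_{F\in\cf}s_F^p\sigma(F)\lesssim\norm a^p .
$$
\end{lemma}
\begin{proof}
Round each positive $a_Q$ up to the nearest integer power $s_Q$ of $2$. Keep those $F\in\supp a$ for which $s_F>s_P$ whenever $P\in\supp a$ and $P\supsetneq F$. The first two properties are clear. The third follows from the geometric series bound $\sum_Fs_F^p1_F\lesssim\sup_Qa_Q^p1_Q$.
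\end{proof}

\subsection{Sums along a chain of cubes}

\begin{lemma}[Tails]\label{lem:tails}
For every cube $Q$, we have $\lambda_Q\leq A_Q\leq\mu_Q$ and
\begin{equation}\label{eq:tails}
\sup_{\norm a\leq1}\sum_{P\supseteq Q}\lambda_Pa_P\eqsim A_Q\,\sigma(Q)^{-\frac1p}.
\end{equation}
\end{lemma}
\begin{proof}
The term $P=Q$ gives $\lambda_Q\leq A_Q$. For $F\supseteq Q$, splitting off the cubes strictly contained in $F$ gives $A_Q\leq\ell(Q,F)+A_F$; for $p>1$ this uses Minkowski's inequality. Hence $A_Q\leq\mu_Q$.

For $p>1$, \eqref{eq:tails} follows from duality and the substitutions above. Let $p\leq1$. The lower bound follows by taking $a_R=\sigma(P)^{-1/p}$ for $Q\subseteq R\subseteq P$ and $a_R=0$ otherwise. For the upper bound, we may assume that $a$ is supported on finitely many cubes containing $Q$. By Lemma \ref{lem:principal} and the inclusion $\ell^p\subseteq\ell^1$,
$$
\sum_{P\supseteq Q}\lambda_Pa_P\leq\sum_{F\in\cf}s_F\sum_{Q\subseteq P\subseteq F}\lambda_P\leq\frac{A_Q}{\sigma(Q)^{1/p}}\sum_{F\in\cf}s_F\sigma(F)^{\frac1p}\lesssim\frac{A_Q}{\sigma(Q)^{1/p}}\norm a .
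$$
This proves \eqref{eq:tails}.
\end{proof}

\begin{lemma}[Pointwise domination along a chain]\label{lem:chain}
For every finitely supported $a$ and every cube $L$, there is a family $b$ with $\norm b\lesssim\norm a$ and
$$
\sum_{P\supseteq L}\lambda_Pa_P1_P\leq M_\mu b .
$$
\end{lemma}
\begin{proof}
For $Q\supseteq L$, put $h_Q:=\sum_{P\supseteq Q}\lambda_Pa_P$. Set $R_0:=\br^d$ and $h_{R_0}:=0$. Let $R_{i}$ be the largest cube containing $L$ with $h_{R_i}>2h_{R_{i-1}}$, as long as one exists. The sum in the statement is at most $2\max_{i\geq1}h_{R_i}1_{R_i}$.

With $f:=\sup_Qa_Q1_Q$, define
$$
c_{R_i}^p:=\max_{P\supseteq R_i}a_P^p+\frac1{\sigma(R_i)}\int_{R_{i-1}\setminus R_i}f^p\dsigma,
$$
and let $c$ vanish on the other cubes. Then $\norm c^p\leq2\norm a^p$. The restriction of $a$ to $\{P:R_i\subseteq P\subsetneq R_{i-1}\}$ has norm at most $c_{R_i}\sigma(R_i)^{1/p}$. Applying Lemma \ref{lem:tails} to this restriction, we get
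$$
h_{R_i}\leq2(h_{R_i}-h_{R_{i-1}})\lesssim A_{R_i}c_{R_i}\leq\mu_{R_i}c_{R_i}.
$$
A constant multiple of $c$ is the required family.
\end{proof}

\subsection{Level sets of the local potential}
The definition of $\tau_P$ gives
\begin{equation}\label{eq:tau}
\int_{\{\tau_P\leq u\}}\rho_P\domega\leq u\,\sigma(P)\quad\text{for }0\leq u<\infty .
\end{equation}
Indeed, $\tau_P=\phi\circ\rho_P$, where $\phi(t)=\sigma(P)^{-1}\int_{\{\rho_P\leq t\}}\rho_P\domega$ is nondecreasing on $[0,\infty]$. The set $I=\{\phi\leq u\}$ is an interval containing $0$. By monotone convergence, the integral in \eqref{eq:tau} equals $\sigma(P)\sup_I\phi$.

The next lemma shows that $T_Q$ is small where $V_Q$ is small, and can be made large where $V_Q$ is large.

\begin{lemma}[Sublevel and superlevel sets]\label{lem:local}
Let $Q$ be a cube and $0<\theta<\infty$.
\begin{enumerate}
\item Every finitely supported $a$ satisfies $\omega(\{V_Q\leq\theta,\ T_Qa>1\})\lesssim\theta\norm a^p$.
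\item There is a family $a$ with $\theta\norm a^p\lesssim\omega(Q)$ and $T_Qa\geq1$ on $\{V_Q>\theta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
All cubes in this proof are contained in $Q$, and we may take all families to vanish on the other cubes.

(i) By Lemma \ref{lem:principal}, $T_Qa\leq\sum_{F\in\cf}s_F\rho_F$. It suffices to bound the measure by a constant times $\theta\sum_Fs_F^p\sigma(F)$.

Let $p>1$, and put $E_F:=\{\tau_F\leq\theta(4s_F)^{p-1}\}$. Outside $E_F$, we have $s_F<\frac14(\tau_F/\theta)^{p'-1}$. Since the $s_F$ grow geometrically along chains,
$$
\sum_{F:\,x\notin E_F}s_F\rho_F(x)=\sum_R\lambda_R1_R(x)\sum_{F\supseteq R:\,x\notin E_F}s_F\leq\frac12\Big(\frac{V_Q(x)}\theta\Big)^{p'-1}.
$$
Hence $\sum_Fs_F\rho_F1_{E_F}>\frac12$ on the set in question. By \eqref{eq:tau}, the $\omega$-integral of this sum is at most $4^{p-1}\theta\sum_Fs_F^p\sigma(F)$.

Let $p\leq1$, and put $E:=\{V_Q\leq\theta\}$. On $E$, each $\rho_F$ is finite, and $\rho_F\leq t$ implies $\tau_F\leq\theta t^{1-p}$ for $t>0$. Thus \eqref{eq:tau} gives
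$$
\int_{E\cap\{\rho_F\leq t\}}\rho_F\domega\leq\theta t^{1-p}\sigma(F).
$$
For $0\leq z<\infty$ we have $\min\{z,1\}\leq\sum_{j\geq0}2^{1-j}z1_{\{z\leq2^j\}}$, and therefore
$$
\int_E\min\{s_F\rho_F,1\}\domega\leq2\sum_{j\geq0}2^{-jp}\,\theta s_F^p\sigma(F).
$$
Summing over $F$ proves (i), because $1_{\{T_Qa>1\}}\leq\sum_F\min\{s_F\rho_F,1\}$.

(ii) Let $t_P$ be the largest $s\geq0$ such that
\begin{equation}\label{eq:admissible}
\theta s^p\sigma(P)\leq\int_{\{s\rho_P\leq1\}}s\rho_P\domega .
\end{equation}
It exists, because the right-hand side is at most $\omega(P)$ and is left-continuous in $s$ by dominated convergence. Put $\bar t_R:=\max_{R\subseteq P\subseteq Q}t_P$. We claim that
\begin{equation}\label{eq:claim}
T_Q\bar t(x)\geq1\quad\text{if }V_Q(x)>\theta\text{ and }\rho_Q(x)<\infty .
\end{equation}
Note that $s>0$ satisfies \eqref{eq:admissible} whenever
$$
s\rho_P(x)\leq1\quad\text{and}\quad\theta s^{p-1}\leq\tau_P(x),
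$$
since then $\{\rho_P\leq\rho_P(x)\}\subseteq\{s\rho_P\leq1\}$.

Suppose that some $P$ has $\rho_P(x)>0$ and $\rho_P(x)^{p-1}\tau_P(x)\geq\theta$. This is always so when $p\leq1$. Then we may take $s=1/\rho_P(x)$, and hence $T_Q\bar t(x)\geq t_P\rho_P(x)\geq1$. Otherwise $p>1$, and for every $P$ with $\tau_P(x)>0$ we may take $s=(\tau_P(x)/\theta)^{p'-1}$. Then \eqref{eq:V} gives $T_Q\bar t(x)\geq(V_Q(x)/\theta)^{p'-1}>1$. This proves \eqref{eq:claim}.

We now stop the sum once it exceeds $1$. Let
$$
\mathcal G:=\Big\{P:\sum_{P\subsetneq R\subseteq Q}\lambda_R\bar t_R\leq1\Big\},
$$
and let $a$ be the restriction of $\bar t$ to $\mathcal G$. The collection $\mathcal G$ is closed under taking ancestors within $Q$, and $T_Qa\geq\min\{1,T_Q\bar t\}$.

Proceeding downwards from $Q$, select $P\in\mathcal G$ if $t_P>0$ and $t_P>2t_F$ for all previously selected $F\supsetneq P$. With $F$ running over the selected cubes, we have $\sup_Pa_P1_P\leq2\sup_Ft_F1_F$. By \eqref{eq:admissible},
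\begin{equation}\label{eq:cost}
\theta\norm a^p\leq2^p\int_Q\sum_Ft_F\rho_F1_{\{t_F\rho_F\leq1\}}\domega .
\end{equation}
Fix $y$, take any finite nonempty set of selected cubes $F\ni y$ with $t_F\rho_F(y)\leq1$, and let $F_0$ be the smallest of them. Summing over this set, we obtain
\begin{align*}
\sum_Ft_F\rho_F(y)&=\rho_{F_0}(y)\sum_Ft_F+\sum_{F_0\subsetneq R\subseteq Q}\lambda_R\sum_{F\supseteq R}t_F\\
&\leq2t_{F_0}\rho_{F_0}(y)+2\sum_{F_0\subsetneq R\subseteq Q}\lambda_R\bar t_R\leq4 .
\end{align*}
So \eqref{eq:cost} yields $\theta\norm a^p\leq2^{p+2}\omega(Q)$.

Finally, replace $a_P$ by $\max\{a_P,\epsilon\}$ for all $P\subseteq Q$, where $\theta\epsilon^p\sigma(Q)=\omega(Q)$. This preserves the norm bound up to a constant, and gives $T_Qa=\infty$ wherever $\rho_Q=\infty$.
\end{proof}

\begin{corollary}[The meaning of $\Gamma_Q$]\label{cor:Gamma}
Let $Q$ be a cube.
\begin{enumerate}
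\item If $a$ is finitely supported and $\omega(Q\cap\{T_Qa\geq\beta\})\geq\frac34\omega(Q)$, then $\beta\lesssim\Gamma_Q\,\sigma(Q)^{-1/p}\norm a$.
\item There is a family $a^Q$ with $\norm{a^Q}^p\lesssim\sigma(Q)$ and $\omega(Q\cap\{Ta^Q\geq\Gamma_Q\})\geq\frac12\omega(Q)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) We may assume that $\beta>0$ and $\Gamma_Q<\infty$. If $\theta>\med_QV_Q$, then the set $\{V_Q\leq\theta,\ T_Qa>\beta/2\}$ has measure at least $\frac14\omega(Q)$. Lemma \ref{lem:local}(i) gives $\beta^p\omega(Q)\lesssim\theta\norm a^p$. Let $\theta$ decrease to the median.

(ii) We may assume that $\Gamma_Q>0$. For each $0<\beta<\Gamma_Q$, there is a family $a^{(\beta)}$ with $\norm{a^{(\beta)}}^p\lesssim\sigma(Q)$ and $\omega(Q\cap\{Ta^{(\beta)}\geq\beta\})\geq\frac12\omega(Q)$. If $\beta<A_Q$, this follows from \eqref{eq:tails}. If $\beta<B_Q$, apply Lemma \ref{lem:local}(ii) with $\theta=\beta^p\omega(Q)/\sigma(Q)<\med_QV_Q$ and multiply the resulting family by $\beta$.

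If $\Gamma_Q<\infty$, take $a^Q=2a^{(\Gamma_Q/2)}$. If $\Gamma_Q=\infty$, take $a^Q=\sup_{n\geq1}2^{-n}a^{(4^n)}$. Then each of the decreasing sets $Q\cap\{Ta^Q\geq2^n\}$ has measure at least $\frac12\omega(Q)$, and so does their intersection.
\end{proof}

\section{Proofs of results}

\subsection{Summation operators via a single maximal operator}\label{sec:main}
We compare the distribution functions of the two operators. One direction uses the formula \eqref{eq:mu}, and the other uses the recursion \eqref{eq:recursion}.

\begin{lemma}[Bounding the maximal operator]\label{lem:MbyT}
For every finitely supported $a$, there is a family $b$ with $\norm b\lesssim\norm a$ such that
$$
\omega(\{M_\mu a>t\})\leq2\,\omega(\{Tb>t\})\quad\text{for all }t\geq0 .
$$
\end{lemma}
\begin{proof}
Take $\cf$ and $s_F$ from Lemma \ref{lem:principal}, and $a^F$ from Corollary \ref{cor:Gamma}(ii). Put
$$
b_P:=2\max\Big\{\max_{F\in\cf:\,F\supseteq P}s_F,\ \max_{F\in\cf}s_Fa^F_P\Big\}.
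$$
Then $\norm b^p\lesssim\sum_Fs_F^p\sigma(F)\lesssim\norm a^p$.

Let $\Omega:=\{Tb>t\}$, and suppose that $\mu_Qa_Q>t$. Choose $F\in\cf$ with $F\supseteq Q$ and $s_F\geq a_Q$. By \eqref{eq:mu}, either $2s_F\ell(Q,F)>t$ or $2s_F\Gamma_F>t$. In the first case $Q\subseteq\Omega$, and in the second $\omega(F\cap\Omega)\geq\frac12\omega(F)$. So $\{M_\mu a>t\}$ is covered by finitely many cubes $R$ with $\omega(R)\leq2\omega(R\cap\Omega)$. Summing over the maximal ones finishes the proof.
\end{proof}

For the other direction, we divide the sum $Ta(x)$ into blocks, each bounded by one term of a maximal function. Put $\delta:=\sqrt3/2$.

\begin{lemma}[Decomposition into blocks]\label{lem:blocks}
Let $a$ be finitely supported. There is a finitely supported $b\geq a$ with $\norm b\lesssim\norm a$, and for each $x$ a possibly empty sequence $Q_1(x)\subsetneq\dots\subsetneq Q_{n(x)}(x)$ of cubes containing $x$ and depending measurably on $x$, with the following properties.
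\begin{enumerate}
\item We have $Ta(x)\leq\sum_{m\leq n(x)}\mu_{Q_m(x)}b_{Q_m(x)}$. Moreover, for $1\leq k\leq n(x)$,
$$
Ta(x)\leq\sum_{m\leq k}\mu_{Q_m(x)}b_{Q_m(x)}+\sum_{P\supsetneq Q_k(x)}\lambda_Pa_P .
$$
\item For every Borel set $U$ and every $m\geq1$,
$$
\omega(\{x:\ n(x)\geq m,\ Q_m(x)\subseteq U\})\leq2\delta^m\omega(U).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ck$ be the finite collection of cubes $Q$ such that $P\subseteq Q\subseteq P'$ for some $P,P'\in\supp a$. The cubes of $\ck$ containing a given point belong to consecutive dyadic generations. Using Lemma \ref{lem:principal}, put $e_Q:=\max_{F\in\cf:\,F\supseteq Q}s_F$ for $Q\in\ck$, and $e_Q:=0$ otherwise. Then $e\geq a$, $\norm e\lesssim\norm a$, and $e_Q\geq e_P$ whenever $Q\subseteq P$ are in $\ck$.

Call $Q\in\ck$ \emph{saturated} if $\mu_Q=\Gamma_Q$. If $Q$ is not saturated, then $\mu_Q=\lambda_Q+\mu_{\hat Q}$ by \eqref{eq:recursion}. Hence, for a run $P_0\subsetneq\dots\subsetneq P_j$ of unsaturated cubes of $\ck$ in consecutive generations,
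\begin{equation}\label{eq:run}
\sum_{i=0}^j\lambda_{P_i}e_{P_i}\leq e_{P_0}\sum_{i=0}^j\lambda_{P_i}\leq\mu_{P_0}e_{P_0}.
\end{equation}

\emph{Stopping cubes.} We construct a collection $\cs$, starting with the maximal saturated cubes. Given $S\in\cs$, put
\begin{align*}
\beta_S&:=\min\big\{t\geq0:\ \omega(\{T_Se>t\})\leq\tfrac34\omega(S)\big\},\\
\ce(S)&:=\Big\{P\in\ck:\ P\subseteq S,\ \sum_{P\subsetneq R\subseteq S}\lambda_Re_R\leq\beta_S\Big\}.
\end{align*}
The collection $\ce(S)$ contains $S$ and is closed under taking ancestors within $S$. The children of $S$ are the maximal saturated cubes in $S$ that do not belong to $\ce(S)$. We add them to $\cs$ and repeat.

The children of $S$ lie in $\{T_Se>\beta_S\}$, so their total $\omega$-measure is at most $\frac34\omega(S)$. The collections $\ce(S)$ are pairwise disjoint, and together they contain every saturated cube.

\emph{The size of $\beta_S$.} Define
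$$
c_S^p:=\frac1{\sigma(S)}\sum_{F\in\cf\cap\ce(S)}s_F^p\sigma(F)\quad\text{for }S\in\cs,
$$
and let $c$ vanish elsewhere. Disjointness gives $\norm c^p\leq\sum_Fs_F^p\sigma(F)\lesssim\norm a^p$.

Let $e^S$ be the restriction of $e$ to $\ce(S)$. For $P\in\ce(S)$, either $e_P=e_S$, or $e_P=s_F$ for some $F\in\cf\cap\ce(S)$ containing $P$. Thus $\norm{e^S}^p\leq(e_S^p+c_S^p)\sigma(S)$. Furthermore, $T_Se^S\geq\min\{T_Se,\beta_S\}$, and the minimality of $\beta_S$ gives $\omega(S\cap\{T_Se\geq\beta_S\})\geq\frac34\omega(S)$. Since $S$ is saturated, Corollary \ref{cor:Gamma}(i) applied to $e^S$ yields
\begin{equation}\label{eq:beta}
\beta_S\leq K\mu_S\max\{e_S,c_S\}
\end{equation}
with $K=K(p)\geq1$. We set $b:=2K\max\{e,c\}$.

\emph{Blocks.} Fix $x$. Divide the chain of cubes of $\ck$ containing $x$ into blocks of two kinds: its intersections with $\ce(S)$ for $x\in S\in\cs$, and the maximal runs of the remaining cubes, all of which are unsaturated.

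Every block contains a cube $Q$ such that the sum of $\lambda_Re_R$ over the block is at most $\mu_Qb_Q$. For a run, this follows from \eqref{eq:run}. For a block coming from $\ce(S)$, with smallest cube $P$, the sum is at most $\beta_S+\lambda_Pe_P$. By \eqref{eq:beta} and $\lambda_P\leq\mu_P$, one of $Q=S$ and $Q=P$ works.

Number the blocks from the smallest cubes upwards, and let $Q_m(x)$ be the cube chosen in the $m$th block. We make this choice depend only on the chain, so it is measurable in $x$. Property (i) follows, since $a\leq e$ and all cubes in the blocks after the $k$th strictly contain $Q_k(x)$.

Of any two adjacent blocks, at least one contains a cube of $\cs$. So $Q_m(x)$ contains at least $\lfloor(m-1)/2\rfloor\geq m/2-1$ cubes of $\cs$ that contain $x$. For $j\geq1$, the points lying in at least $j$ cubes of $\cs$ contained in $U$ form a set of measure at most $(3/4)^{j-1}\omega(U)$. As $(3/4)^{m/2-2}\leq2\delta^m$, this proves (ii) for $m\geq3$. For $m\leq2$, (ii) holds because $2\delta^m\geq1$.
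\end{proof}

For a gauge of polynomial growth, Lemma \ref{lem:blocks} would already suffice. For an arbitrary gauge, we need to multiply the $m$th term by $m^2$ without increasing the norm of the input. We do so by using polynomially many inputs, whose number is absorbed by the factor $\delta^m$.

\begin{lemma}[Bounding the summation operator]\label{lem:TbyM}
For every finitely supported $a$, there are countably many families $b^i$ and numbers $\theta_i\geq0$ such that $\norm{b^i}\lesssim\norm a$, $\sum_i\theta_i\lesssim1$, and
$$
\omega(\{Ta>t\})\leq\sum_i\theta_i\,\omega(\{M_\mu b^i>t\})\quad\text{for all }t\geq0 .
$$
\end{lemma}
\begin{proof}
We may assume that $a\neq0$. Apply Lemma \ref{lem:blocks} and normalize so that $\norm b=1$; then $\norm a\eqsim1$. Consider the probability measure $\nu:=(\sup_Qb_Q1_Q)^p\sigma$. Call a cube \emph{$m$-light} if $\nu(Q)\leq m^{-2p}$, and \emph{$m$-heavy} otherwise. For each $m\geq1$, we construct a set $\mathcal H_m$ of families.

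First, the maximal $m$-light cubes in $\supp b$ are disjoint. Arrange them in groups, closing a group as soon as its $\nu$-measure exceeds $m^{-2p}$. There are at most $m^{2p}+1$ groups, each of measure at most $2m^{-2p}$. For each group, put into $\mathcal H_m$ the restriction of $m^2b$ to the subcubes of its members. The $p$th power of the norm of this family is at most $2$.

Second, the minimal $m$-heavy cubes in $\supp a$ are disjoint, so there are at most $m^{2p}$ of them. For each such cube $L$, put into $\mathcal H_m$ the family given by Lemma \ref{lem:chain} for $a$ and $L$.

Finally, put $b$ into $\mathcal H_m$. Altogether, $\mathcal H_m$ has at most $4m^{2p}$ members, each of norm $\lesssim1$.

Fix $t\geq0$ and let $U_m:=\bigcup_{h\in\mathcal H_m}\{M_\mu h>t\}$. If a cube $Q$ is not contained in $U_m$, then
\begin{equation}\label{eq:alternative}
\begin{cases}
\mu_Qb_Q\leq t/m^2&\text{if $Q$ is $m$-light},\\
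\mu_Qb_Q\leq t\ \text{ and }\ \sum_{P\supsetneq Q}\lambda_Pa_P\leq t&\text{if $Q$ is $m$-heavy}.
\end{cases}
\end{equation}
Only the last inequality needs explanation. The cubes of $\supp a$ strictly containing $Q$ are nested and $m$-heavy. If there are any, they all contain one of the minimal cubes $L$, and the family associated with $L$ dominates their sum on $Q$.

Suppose that $Q_m(x)\not\subseteq U_m$ for all $m\leq n(x)$. If there is a first index $k$ for which $Q_k(x)$ is $k$-heavy, then Lemma \ref{lem:blocks}(i) and \eqref{eq:alternative} give
$$
Ta(x)\leq\sum_{m<k}\frac t{m^2}+t+t\leq4t .
$$
If there is no such index, they give $Ta(x)\leq2t$. Therefore, by Lemma \ref{lem:blocks}(ii),
$$
\omega(\{Ta>4t\})\leq\sum_{m\geq1}2\delta^m\omega(U_m)\leq\sum_{m\geq1}\sum_{h\in\mathcal H_m}2\delta^m\,\omega(\{M_\mu(4h)>4t\}).
$$
The families $4h$ do not depend on $t$, and the total weight is at most $8\sum_m\delta^mm^{2p}\lesssim1$.
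\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a gauge $\Phi$ and $u\geq0$, put $t(u):=\max\{t\in[0,\infty]:\Phi(t)\leq u\}$. Every measurable $h\geq0$ satisfies
$$
\int\Phi(h)\domega=\int_0^\infty\omega(\{h>t(u)\})\,\mathrm du .
$$
Thus, for finitely supported $a$, Lemmas \ref{lem:TbyM} and \ref{lem:MbyT} give
$$
\int\Phi(Ta)\domega\lesssim\sup_i\int\Phi(M_\mu b^i)\domega,\qquad\int\Phi(M_\mu a)\domega\leq2\int\Phi(Tb)\domega .
$$
Apply these estimates to finite restrictions of $\{\angles f^\sigma_Q\}$, and turn $b^i$ and $b$ into functions as in Subsection \ref{sec:families}. Monotone convergence and the left-continuity of $\Phi$ give \eqref{eq:modular}. We may take $C\geq2$.

If $\Phi$ has lower type $\gamma$, then $\cn_\Phi(S;\epsilon c)\leq\epsilon^\gamma\cn_\Phi(S;c)$ for $0<\epsilon\leq1$ and for either operator $S$. Moreover,
$$
\norm S_{L^p(\sigma)\to L^\Phi(\omega)}^{-1}=\sup\{c>0:\cn_\Phi(S;c)\leq1\}.
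$$
So \eqref{eq:modular} implies the comparison of norms, with constant $C^{1+1/\gamma}$. For $q<\infty$, take $\Phi(t)=t^q$. For $q=\infty$, take $\Phi=\infty\cdot1_{(1,\infty]}$, which has every lower type.
\end{proof}

\subsection{Other targets and vector-valued operators}

\begin{proof}[Proof of Proposition \ref{prop:extensions}]
We first show that, for any $p\in(0,\infty)$ and $\mu=\mu[\lambda,p]$,
\begin{equation}\label{eq:ri}
\sup_{\norm a\leq1}\norm{Ta}_{X(\omega)}\eqsim_{p,X}\sup_{\norm a\leq1}\norm{M_\mu a}_{X(\omega)} .
\end{equation}
By the Fatou property, it suffices to estimate finitely supported families. Lemma \ref{lem:MbyT} gives $(M_\mu a)^*(t)\leq(Tb)^*(t/2)$. Since dilations are bounded on $X$, this proves one direction.

For the other, use Lemma \ref{lem:blocks}. Put $u_m(x):=\mu_{Q_m(x)}b_{Q_m(x)}$ if $m\leq n(x)$, and $u_m(x):=0$ otherwise. Then $Ta\leq\sum_mu_m$. If $u_m(x)>t$, then $Q_m(x)\subseteq\{M_\mu b>t\}$. Hence
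$$
\omega(\{u_m>t\})\leq\min\{1,2\delta^m\}\,\omega(\{M_\mu b>t\}),
$$
and \eqref{eq:boyd} gives $\norm{u_m}_{X(\omega)}\lesssim_X\delta^{m\epsilon}\norm{M_\mu b}_{X(\omega)}$. By the Aoki--Rolewicz theorem, there is $\eta=\eta(X)>0$ with $\norm{\sum_mu_m}_{X(\omega)}^\eta\lesssim_X\sum_m\norm{u_m}^\eta_{X(\omega)}$. This proves \eqref{eq:ri}.

Now apply Lemmas \ref{lem:MbyT} and \ref{lem:TbyM} with $\lambda^r$ and $p/r$ in place of $\lambda$ and $p$. Pass between functions and families by
$$
a_Q=(\angles f^\sigma_Q)^r\quad\text{and}\quad f=\sup_Qa_Q^{1/r}1_Q .
$$
The maximal inequality is needed only in $L^p(\sigma)$, where $p>1$. The proof of Theorem \ref{thm:main}, with the gauge $\Phi(t^{1/r})$, gives (i). The quasi-norm $\norm{|u|^{1/r}}_X^r$ satisfies the same hypotheses as that of $X$, and \eqref{eq:ri} for this quasi-norm gives (ii).
\end{proof}

\subsection{Characterization in Orlicz spaces}

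\begin{proof}[Proof of Theorem \ref{thm:orlicz}]
The statement about $T_\lambda$ follows from the one about $M_\lambda$ and Theorem \ref{thm:main}. If some coefficient is infinite, then both $\norm{M_\lambda}$ and $J_{\Psi,\Phi}(\lambda)$ are infinite. We therefore assume that all coefficients are finite. Both quantities are homogeneous in $\lambda$, so we may work with $c=1$.

\emph{Sufficiency.} Suppose that $\int\Phi(\sup_Q\lambda_Qs_Q(1)1_Q)\domega\leq1$. For $f\geq0$ and $k\in\mathbb Z$, put $\Omega_k:=\{M^\sigma f>2^{k-1}\}$. The weak-type maximal inequality gives $\sigma(\Omega_k)\leq2^{2-k}\int_{\{4f>2^k\}}f\dsigma$. Since $\Psi$ has lower type $p>1$,
$$
\sum_k\Psi(2^k)\sigma(\Omega_k)\leq\int_{\{f>0\}}\Psi(4f)\sum_{k:\,2^k<4f}\Big(\frac{2^k}{4f}\Big)^{p-1}\dsigma\lesssim\int\Psi(4f)\dsigma .
$$
So the left-hand side is at most $1$ whenever $\norm f_{L^\Psi(\sigma)}\leq\epsilon_p$, for a suitable $\epsilon_p>0$.

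Fix such an $f$, and a finite collection $\ck$ of cubes on which its averages are positive. For $Q\in\ck$, round $\angles f^\sigma_Q$ up to the nearest integer power $a_Q$ of $2$. Let $\cf_k$ consist of the maximal cubes $Q\in\ck$ with $a_Q=2^k>s_Q(1)$. Each $F\in\cf_k$ lies in $\Omega_k$, so $\Psi(2^k)\sigma(F)\leq1$. As $2^k>s_F(1)$, definition \eqref{eq:s} forces
$$
\int\Phi(2^k\rho_F^{\sup})\domega<\Psi(2^k)\sigma(F).
$$
Separating the cubes with $a_Q\leq s_Q(1)$ from the others, we obtain
$$
\int\Phi\Big(\max_{Q\in\ck}\lambda_Qa_Q1_Q\Big)\domega\leq1+\sum_k\sum_{F\in\cf_k}\int\Phi(2^k\rho_F^{\sup})\domega\leq2 .
$$
By monotone convergence, $\norm{M_\lambda}\leq2^{1/\gamma}/\epsilon_p$.

\emph{Necessity.} Suppose that $\norm{M_\lambda}\leq\epsilon$, where $(4\epsilon)^\gamma=1-2^{-\gamma}$. Let $\ck$ be a finite collection of cubes with $\lambda_Q>0$, and let $z_Q>0$, $Q\in\ck$, satisfy
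\begin{equation}\label{eq:z}
\Psi(z_Q)\sigma(Q)\leq\min\Big\{1,\int\Phi(z_Q\rho^{\sup}_Q)\domega\Big\}.
\end{equation}
By monotone convergence, it suffices to prove that $\int\Phi(\max_{Q\in\ck}\lambda_Qz_Q1_Q)\domega\leq1$.

Go through $\ck$ from the largest cubes to the smallest. Select $Q$ if
\begin{equation}\label{eq:select}
\lambda_Qz_Q>2\lambda_Rz_F\quad\text{for all selected $F\supsetneq Q$ and all $R$ with }Q\subseteq R\subseteq F .
\end{equation}
Let $\cf$ be the collection of selected cubes. For $\cf'\subseteq\cf$, put
$$
U_{\cf'}:=\max_{F\in\cf'}z_F\rho_F^{\sup},\qquad\Sigma(\cf'):=\sum_{F\in\cf'}\Psi(z_F)\sigma(F).
$$
The selection rule gives $\max_{Q\in\ck}\lambda_Qz_Q1_Q\leq2U_{\cf}$.

If $Q\subsetneq F$ are both selected, then $z_F\rho_F^{\sup}\leq\frac12z_Q\rho_Q^{\sup}$ on $Q$. Indeed, the terms of $\rho_F^{\sup}$ with $R\supseteq Q$ are controlled by \eqref{eq:select}. The terms with $R\subseteq Q$ are controlled by $z_Q>2z_F$, which is \eqref{eq:select} for $R=Q$. Hence \eqref{eq:z} and the lower type of $\Phi$ imply
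\begin{equation}\label{eq:geometric}
\Sigma(\cf')\leq\int\sum_{F\in\cf'}\Phi(z_F\rho_F^{\sup})\domega\leq\frac1{1-2^{-\gamma}}\int\Phi(U_{\cf'})\domega .
\end{equation}

Assume that $\Sigma(\cf')\leq2$. Then $f:=\max_{F\in\cf'}z_F1_F$ satisfies $\norm f_{L^\Psi(\sigma)}\leq2$ and $M_\lambda(f\sigma)\geq U_{\cf'}$. So $\norm{U_{\cf'}}_{L^\Phi(\omega)}\leq2\epsilon$, and
\begin{equation}\label{eq:small}
\int\Phi(2U_{\cf'})\domega\leq(4\epsilon)^\gamma=1-2^{-\gamma}.
\end{equation}
By \eqref{eq:geometric}, this improves the assumption to $\Sigma(\cf')\leq1$. Adding one cube increases $\Sigma$ by at most $1$, by \eqref{eq:z}. Induction on the number of cubes therefore gives $\Sigma(\cf)\leq1$. Now \eqref{eq:small} with $\cf'=\cf$ is the required estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $I$ be the right-hand side of \eqref{eq:gap}, and let $J:=J_{t^p,t^q}(\lambda)$. In this case,
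$$
s_Q(c)=\min\Big\{\sigma(Q)^{-\frac1p},\ \Big(\frac{1}{c^q\sigma(Q)}\int(\rho_Q^{\sup})^q\domega\Big)^{\frac1{p-q}}\Big\}.
$$
So the integral in \eqref{eq:J} is at most $(I/c)^{pq/(p-q)}$. If $c\geq\norm{M_\lambda}$, testing on $1_Q$ shows that the minimum is attained by its second entry, and then the integral equals $(I/c)^{pq/(p-q)}$. Since the integral is nonincreasing in $c$, it follows that $J\leq I\leq\max\{J,\norm{M_\lambda}\}$. Theorem \ref{thm:orlicz} now gives \eqref{eq:gap}.
\end{proof}

\subsection{Limits of the equivalence}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
We index squares by finite binary words $w$. Let $Q_\emptyset=[0,1)^2$, and let $Q_{w0},Q_{w1}$ be two of the four children of $Q_w$. Choose a point $x_w$ in the third child and a point $y_w$ in the fourth.

In both examples, $\omega$ is carried by finitely many $x_w$, and $\sigma$ by finitely many $y_w$. So $\cq$ consists of certain squares $Q_w$ and the ancestors of $Q_\emptyset$. We set $\lambda=0$ on the strict ancestors of $Q_\emptyset$. We may assume the same of a competing family $\tilde\mu$, after replacing $\tilde\mu_{Q_\emptyset}$ by $\sup_{P\supseteq Q_\emptyset}\tilde\mu_P$. We abbreviate $\lambda_{Q_w}$ to $\lambda_w$, and similarly for $\tilde\mu$.

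(i) Fix a large integer $N$, and put $\phi(k):=k+k^2/(2N)$. Let $\omega:=2^{-N}\sum_{|w|=N}\delta_{x_w}$. Since $\phi$ is increasing, we can choose $\sigma$ on the points $y_w$, $|w|\leq N$, and the coefficients so that
$$
\sigma(Q_w)=2^{-k-\phi(k)},\qquad\lambda_w=2^{-\phi(k)/3}\qquad\text{for }|w|=k\leq N .
$$
Suppose that $\tilde\mu$ is $C$-equivalent to $\lambda$ for all the stated exponents.

For $q\geq4$, the part of $T_\lambda$ coming from generation $k$ has $L^4(\sigma)\to L^q(\omega)$ norm
$$
e_k=\lambda_w\,\omega(Q_w)^{\frac1q}\sigma(Q_w)^{-\frac14}=2^{k(\frac14-\frac1q)-\frac{\phi(k)}{12}}.
$$
Given $j\in\{0,\dots,N\}$, choose $q\in[6,12]$ with $\frac14-\frac1q=\frac1{12}(1+\frac jN)$. Then $e_k=e_j2^{-(k-j)^2/(24N)}$, so $\norm{T_\lambda}_{L^4(\sigma)\to L^q(\omega)}\lesssim\sqrt N\,e_j$. Testing $M_{\tilde\mu}$ on $1_{Q_w}$ with $|w|=j$ gives $\tilde\mu_w\lesssim C\sqrt N\,\lambda_w$. As $j$ was arbitrary, this holds for every $w$.

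Now take $p=q=3$. We have $\rho^{\sup}_{Q_w}=\lambda_w1_{Q_w}$ and $\lambda_w^3\omega(Q_w)=\sigma(Q_w)$. By the testing criterion noted after Theorem \ref{thm:orlicz}, $\norm{M_\lambda}_{L^3(\sigma)\to L^3(\omega)}\lesssim1$. On the other hand, $f:=\max_w\lambda_w^{-1}1_{Q_w}$ satisfies $\norm f_{L^3(\sigma)}^3\leq N+1$ and $T_\lambda(f\sigma)\geq N+1$ $\omega$-a.e. Therefore
$$
N^{2/3}\leq\norm{T_\lambda}_{L^3(\sigma)\to L^3(\omega)}\leq C\norm{M_{\tilde\mu}}_{L^3(\sigma)\to L^3(\omega)}\lesssim C^2N^{1/2},
$$
which fails for large $N$.

(ii) Fix a large integer $n$. Let $\mathcal T$ be the tree of words of length at most $L$ that have no proper prefix ending in $n$ zeros. Let $\mathcal Z$ be the set of its leaves that end in $n$ zeros. Almost every infinite binary sequence contains $n$ consecutive zeros, so we can fix $L$ with $\sum_{w\in\mathcal Z}2^{-|w|}\geq\frac12$. Let $\sigma$ give mass $2^{-|w|}$ to $y_w$ for each leaf $w$. Then $\sigma(Q_w)=2^{-|w|}$ throughout $\mathcal T$.

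The \emph{stem} of a word is obtained by deleting its final zeros. Number the stems in $\mathcal T$ in order of nondecreasing length, and let $j(w)$ be the number of the stem of $w$. For a large $R$, put
$$
\lambda_w:=R^{j(w)},\qquad m_w:=R^{-2j(w)}2^{-|w|},\qquad\omega:=\sum_{w\in\mathcal T}m_w\delta_{x_w}.
$$
Consider the rearrangement-invariant norms
$$
N_w(h):=\frac1{\lambda_wm_w}\int_0^{m_w}h^*(t)\,\mathrm dt,\qquad N(h):=\sum_{w\in\mathcal Z}2^{-|w|}N_w(h).
$$
For $h\geq0$, we have $N_w(h)\geq h(x_w)/\lambda_w$ and
\begin{equation}\label{eq:atom}
N_w(h1_{\{x_v\}})=\frac{h(x_v)}{\lambda_v}\cdot\frac{\lambda_v\min\{m_v,m_w\}}{\lambda_wm_w}.
\end{equation}
The last fraction equals $\min\{1,2^{|w|-|v|}\}$ if $j(v)=j(w)$, and is at most $2^L/R$ otherwise.

Let $\norm f_{L^p(\sigma)}\leq1$, and let $h$ be $T_\lambda(f\sigma)$ or $M_\lambda(f\sigma)$. The coefficients are nondecreasing down the tree, so
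$$
h(x_v)/\lambda_v\leq\sum_{k=0}^{|v|}2^{k/p}\lesssim2^{|v|/p}.
$$
Fix $R$ so large that, for all such $h$ and all $w$, the atoms with $j(v)\neq j(w)$ contribute at most $1$ in total in \eqref{eq:atom}. Since $p>1$, we obtain
$$
N_w(T_\lambda(f\sigma))\lesssim1+\sum_{k\in\mathbb Z}2^{(|w|+k)/p}\min\{1,2^{-k}\}\lesssim2^{|w|/p}.
$$
Suppose that $\tilde\mu$ is $C$-equivalent to $\lambda$ for $N$ and for all $N_w$. Testing $M_{\tilde\mu}$ on $2^{|w|/p}1_{Q_w}$ in the norm $N_w$ gives $\tilde\mu_w\lesssim C\lambda_w$.

If $w\in\mathcal Z$, then the words with the same stem as $w$ are $n+1$ prefixes of $w$. Consequently,
$$
N_w(T_\lambda(1\sigma))\geq n+1,\qquad N_w(M_\lambda(f\sigma))\leq M^\sigma f(y_w)+1 .
$$
Multiplying by $2^{-|w|}$ and summing over $\mathcal Z$, we find that $N(T_\lambda(1\sigma))\geq n/2$, whereas
$$
N(M_\lambda(f\sigma))\leq\int M^\sigma f\dsigma+1\leq p'+1 .
$$
Thus $n\lesssim C^2$, which fails for large $n$.
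\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} D.~T. Cao and I.~E. Verbitsky, \emph{Nonlinear elliptic equations and intrinsic potentials of Wolff type}, J. Funct. Anal. \textbf{272} (2017), 112--165.

\bibitem{COV} C. Cascante, J.~M. Ortega, and I.~E. Verbitsky, \emph{On $L^p$--$L^q$ trace inequalities}, J. London Math. Soc. (2) \textbf{74} (2006), 497--511.

\bibitem{CM} D. Cruz-Uribe and K. Moen, \emph{A fractional Muckenhoupt--Wheeden theorem and its consequences}, Integral Equations Operator Theory \textbf{76} (2013), 421--446.

\bibitem{Hanninen} T.~S. H\"anninen, \emph{Remark on median oscillation decomposition and dyadic pointwise domination}, Houston J. Math. \textbf{43} (2017), 183--197.

\bibitem{HHL} T.~S. H\"anninen, T.~P. Hyt\"onen, and K. Li, \emph{Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\leq q$ and $p>q$}, Potential Anal. \textbf{45} (2016), 579--608.

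\bibitem{HV1} T.~S. H\"anninen and I.~E. Verbitsky, \emph{Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\leq p<\infty$}, arXiv:1706.08657.

\bibitem{HV2} T.~S. H\"anninen and I.~E. Verbitsky, \emph{On two-weight norm inequalities for positive dyadic operators}, arXiv:1809.10800.

\bibitem{HW} L.~I. Hedberg and Th.~H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), no.~4, 161--187.

\bibitem{Kanjilal} S. Kanjilal, \emph{Sharp two-sided constants for the weighted Hardy inequality on trees in the case $q<p$}, arXiv:2612.39515.

\bibitem{LSU} M.~T. Lacey, E.~T. Sawyer, and I. Uriarte-Tuero, \emph{Two weight inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{Lai} Q. Lai, \emph{Two-weight mixed $\Phi$-inequalities for the one-sided maximal function}, Studia Math. \textbf{115} (1995), 1--22.

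\bibitem{Lerner} A.~K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. London Math. Soc. \textbf{42} (2010), 843--856.

\bibitem{MW} B. Muckenhoupt and R.~L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem{NTV} F. Nazarov, S. Treil, and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem{Nikishin} E.~M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys \textbf{25} (1970), no.~6, 125--187.

\bibitem{Rako} Y. Rakotondratsimba, \emph{Weighted $L_\Phi$ integral inequalities for maximal operators}, Georgian Math. J. \textbf{3} (1996), 583--600.

\bibitem{Sawyer} E.~T. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. \textbf{75} (1982), 1--11.

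\bibitem{Tanaka} H. Tanaka, \emph{A characterization of two-weight trace inequalities for positive dyadic operators in the upper triangle case}, Potential Anal. \textbf{41} (2014), 487--499.

\bibitem{TS} J.-M. Tanoh Dje and B.~F. Sehba, \emph{Two-weight inequalities for multilinear maximal functions in Orlicz spaces}, arXiv:2210.05615.

\bibitem{Verbitsky} I.~E. Verbitsky, \emph{Weighted norm inequalities for maximal operators and Pisier's theorem on factorization through $L^{p\infty}$}, Integral Equations Operator Theory \textbf{15} (1992), 124--153.

\end{thebibliography}
\end{document}
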